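\documentclass[11pt,twoside]{article}

\usepackage{amsfonts,amsmath,amssymb}
\usepackage{latexsym}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}{\par\noindent{\it Proof.}\ }{\hfill$\Box$\par\medskip}

\def\F{{\mathbb F}}
\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\def\E{\mathsf{E}}
\def\G{\Gamma}
\def\Cf{{\mathcal C}}

\title{A short proof of Shkredov's bound for\\ Heilbronn's exponential sum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{center}
 Annotation.
\end{center}

{\it \small
We give a short self--contained proof that Heilbronn's exponential sum is
$O(p^{5/6}\log^{1/6}p)$, and in particular $O(p^{59/68}\log^{5/34}p)$.
The eigenvalue method is replaced by an elementary identity, and Stepanov's
method is reduced to a dimension count on the fibres of one polynomial.
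}

\section{Introduction}
\label{sec:introduction}

For a prime $p$ and an integer $a$, Heilbronn's exponential sum is
$$
    S(a)=\sum_{n=1}^{p} e^{2\pi i a n^p/p^2}\,.
$$
When $p\nmid a$, Heath--Brown \cite{H} proved that $|S(a)|\ll p^{11/12}$, and
Heath--Brown and Konyagin \cite{HK} lowered the exponent to $7/8$.
Shkredov \cite[Theorem 2]{S1} then obtained the following estimate.

\begin{theorem}\label{t:59/68}
    If $p$ is a prime and $p\nmid a$, then
    $$
        |S(a)|\ll p^{\frac{59}{68}}\log^{\frac{5}{34}}p\,.
    $$
\end{theorem}

He later improved this to $p^{5/6}\log^{1/6}p$, see \cite[Theorem 16]{S2}.
As far as we know, that is still the best bound, and its proof is the simplest
earlier route to Theorem \ref{t:59/68}. We give a simpler proof, with explicit
constants.

\begin{theorem}\label{t:main}
    If $p$ is a prime and $p\nmid a$, then
    $$
        |S(a)|\le 1+4\,p^{\frac56}\,(2+\log p)^{\frac16}\,.
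    $$
\end{theorem}

Since $5/6<59/68$, Theorem \ref{t:main} contains Theorem \ref{t:59/68}.
The applications to Fermat quotients in \cite{S1} rest on a separate bound for
the fourth moment of $S(a)$, which we neither use nor reprove.

\bigskip

We now describe the proof and what it owes to earlier work. The outline comes
from \cite{S2}. If $\G$ is the group of $p$th powers of units modulo $p^2$ and
$\E_3(\G)$ is its third energy, then
\begin{equation}\label{f:outline}
    |S(a)-1|^6\le p^2\,\E_3(\G)
    \qquad\mbox{and}\qquad
    \E_3(\G)\ll p^3\log p\,.
\end{equation}
Both inequalities are known. Our contribution is to simplify the proof of each.

\smallskip
$\bullet$ In \cite[Proposition 10]{S2} the first inequality is derived from the
spectral decomposition of certain Hermitian operators, their positivity, and the
variational principle. We use no operators. A fourfold sum over $\G$ factors
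exactly, see (\ref{f:identity}), and then the Cauchy--Schwarz inequality and
Parseval's identity are enough. The last of these steps is the same as in
\cite{S2}.

\smallskip
$\bullet$ The second inequality depends on a lemma of \cite{HK} about the
truncated logarithm $f$, which is quoted without proof in \cite{S1}.
It is proved by Stepanov's method \cite{St}, using an auxiliary polynomial
$\Phi(X,f(X),X^p)$, four parameters, and a lemma describing all the higher
derivatives of $f$; see also \cite[Section 5]{SSV}.
We work with $g=(X-1)^{p-1}$ in place of $X^p$. Both $f$ and $g$ are constant
on each set to be counted, so the number of linear conditions can be read off
at once. Only the first derivatives of $f$ and $g$ are computed, and there is
one parameter to choose.

\smallskip
The nonvanishing statement in Lemma \ref{l:independence} is essentially
Heath--Brown's \cite{H}; see also Yu \cite{Yu}. Our proof of it is the classical
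induction that bounds the zeros of an exponential polynomial \cite[Part V]{PS},
and we claim no novelty for it. None of the results cited above is assumed in
what follows.

\section{Definitions}
\label{sec:definitions}

We write $\Z_N=\Z/N\Z$, $\Z_N^*$ for its group of units, $\F_p=\Z_p$, and
$e(x)=e^{2\pi i x}$. Logarithms are natural, and constants implied by $\ll$ are
absolute. For $\G\subseteq\Z_N$ let
$$
    r(d)=|\{(x,y)\in\G^2 : x-y=d\}|\,,\qquad
    \E_3(\G)=\sum_{d\in\Z_N} r(d)^3\,,
$$
and for $u=(u_1,u_2)\in\Z_N^2$ let
$$
    \Cf(u)=|\{(x,x',x'')\in\G^3 : x'-x=u_1,\ x''-x=u_2\}|\,.
$$
We have the standard identity
\begin{equation}\label{f:C_E}
    \sum_{u\in\Z_N^2}\Cf(u)^2=\E_3(\G)\,,
\end{equation}
as both sides count the solutions of $x-y=x'-y'=x''-y''$ in $\G$.
If $\psi(x)=e(ax/N)$ with $\gcd(a,N)=1$, then Parseval's identity on $\Z_N^2$
says that, for any $h:\Z_N^2\to\C$,
\begin{equation}\label{f:Parseval}
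    \sum_{u\in\Z_N^2}\Big|\sum_{v\in\Z_N^2}h(v)\,\psi(u_1v_1-u_2v_2)\Big|^2
    =N^2\sum_{v\in\Z_N^2}|h(v)|^2\,.
\end{equation}

\section{Preliminaries}
\label{sec:preliminaries}

The residue of $n^p$ modulo $p^2$ depends only on $n$ modulo $p$, and
$n^p\equiv n \pmod p$. Hence
\begin{equation}\label{f:Gamma}
    \G=\{n^p : n\in\F_p^*\}\subseteq\Z_{p^2}^*
\end{equation}
is a subgroup with exactly one element in each nonzero class modulo $p$.

Define $f,g\in\F_p[X]$ by reducing modulo $p$ the integer polynomials
$$
    f=\frac{X^p-(X-1)^p-1}{p}\,,\qquad g=(X-1)^{p-1}\,.
$$
Both have degree $p-1$, and up to sign $f$ is the truncated logarithm used in
\cite{H,HK,S1}. From $f'=X^{p-1}-g$ and $X^p=1+(X-1)g$ we get
\begin{equation}\label{f:derivatives}
    Xf'=1-g\,,\qquad (X-1)g'=-g\,.
\end{equation}
For $u\in\F_p$ consider the fibre
$$
    M_u=\{x\in\F_p\setminus\{0,1\} : f(x)=u\}\,.
$$
As in \cite{H,S1}, these fibres describe the differences of $\G$.

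\begin{lemma}\label{l:fibres}
    We have $\E_3(\G)=(p-1)^3+(p-1)\sum_{u\in\F_p}|M_u|^3$.
\end{lemma}
\begin{proof}
Distinct elements of $\G$ are distinct modulo $p$. So $r(0)=p-1$, and $r$
vanishes at the other multiples of $p$. Each unit of $\Z_{p^2}$ is uniquely of
the form $\gamma(1+pu)$ with $\gamma\in\G$ and $u\in\F_p$, and
$r(\gamma(1+pu))=r(1+pu)$. Finally, for $m,n\in\F_p^*$, the equation
$m^p-n^p=1+pu$ holds in $\Z_{p^2}$ if and only if $n=m-1$ and $f(m)=u$.
Thus $r(1+pu)=|M_u|$.
\end{proof}

The next lemma provides the space in which the auxiliary polynomial will be
found.

\begin{lemma}\label{l:independence}
    Let $A,B$ be positive integers with $AB<p$. Then the polynomials
    $X^if^jg^k$, where $0\le i<A$ and $0\le j,k<B$, are linearly independent
    over $\F_p$.
\end{lemma}
\begin{proof}
Divide a nontrivial linear relation by the least power of $g$ occurring in it.
This shows that $g=(X-1)^{p-1}$ divides a polynomial
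$$
    R=\sum_{0\le i<A}X^iP_i(f)\,,
$$
where the $P_i$ have degree less than $B$ and are not all zero. Call
$\ell=\sum_{P_i\ne0}(1+\deg P_i)$ the length of the family $(P_i)$. As
$\ell\le AB\le p-1$, it suffices to prove, by induction on $\ell$, that
$(X-1)^\ell\nmid R$ for every such family.

If $\ell=1$, then $R$ is a nonzero monomial and the claim is clear. Let
$\ell>1$. Choose $s$ with $P_s\ne0$ and put $Q_i=(i-s)P_i+P_i'$. Since $A,B<p$,
passing from $P_i$ to $Q_i$ preserves the degree when $i\ne s$. When $i=s$, it
lowers the degree by one or turns a nonzero constant into zero. So $(Q_i)$ has
length exactly $\ell-1$. By (\ref{f:derivatives}),
$$
    \sum_{0\le i<A}X^iQ_i(f)\equiv XR'-sR \pmod g\,.
$$
If $(X-1)^\ell$ divided $R$, then $(X-1)^{\ell-1}$ would divide both $XR'-sR$
and $g$. It would then divide the left side, contrary to the induction
hypothesis.
\end{proof}

We can now prove the lemma of Heath--Brown and Konyagin.

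\begin{lemma}\label{l:Stepanov}
    For every nonempty set $U\subseteq\F_p$,
    $$
        \sum_{u\in U}|M_u|\le 16\,(p|U|)^{2/3}\,.
    $$
\end{lemma}
\begin{proof}
Put $B=\lceil(2p|U|)^{1/3}\rceil$. Then $B\le2(p|U|)^{1/3}$, so it is enough to
bound the sum by $4B^2$. This is trivial if $B\ge p$. Otherwise let
$A=\lfloor(p-1)/B\rfloor\ge1$, so that
\begin{equation}\label{f:parameters}
    AB<p\le2AB\qquad\mbox{and}\qquad 2A|U|<\frac{2p|U|}{B}\le B^2\,.
\end{equation}

Let $V_n$ be the span of all $X^if^jg^k$ with $0\le i<n$ and $j,k\ge0$.
On $M_u$ we have $f=u$ and $g=1$. Hence every element of $V_n$ agrees on $M_u$
with a polynomial of degree less than $n$, and so
\begin{center}
    {\it vanishing on $M_u$ imposes at most $n$ linear conditions on $V_n$.}
\end{center}
By (\ref{f:derivatives}), the derivation $D=X(X-1)\frac{d}{dX}$ satisfies
$$
    DX^i=i(X-1)X^i\,,\qquad Df=(X-1)(1-g)\,,\qquad Dg=-Xg\,,
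$$
and the product rule gives $DV_n\subseteq V_{n+1}$.

Let $W\subseteq V_A$ be the space of dimension $AB^2$ spanned by the polynomials
of Lemma \ref{l:independence}. For $0\le m<A$ we have $D^mW\subseteq V_{2A}$.
Therefore the requirement
$$
    D^m\Psi=0\ \mbox{ on } M_u\qquad(0\le m<A,\ u\in U)
$$
imposes at most $2A^2|U|$ linear conditions on $\Psi\in W$. By
(\ref{f:parameters}) this number is less than $AB^2$, so some nonzero
$\Psi\in W$ satisfies them all.

If $\Psi$ has order exactly $m<p$ at a point $x\ne0,1$, then
$(D^m\Psi)(x)\ne0$. Hence $\Psi$ has order at least $A$ at every point of the
disjoint sets $M_u$, $u\in U$. It follows that
$$
    A\sum_{u\in U}|M_u|\le\deg\Psi<A+2(B-1)(p-1)<2pB\le4AB^2\,,
$$
as required.
\end{proof}

\begin{corollary}\label{c:E_3}
    We have $\E_3(\G)\le2^{12}p^3(2+\log p)$.
\end{corollary}
\begin{proof}
Apply Lemma \ref{l:Stepanov} to the $s$ largest fibres. It shows that the $s$th
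largest has at most $16p^{2/3}s^{-1/3}$ elements. Thus
$$
    \sum_{u\in\F_p}|M_u|^3\le2^{12}p^2\sum_{s=1}^p\frac1s
    \le2^{12}p^2(1+\log p)\,,
$$
and Lemma \ref{l:fibres} gives the result.
\end{proof}

\section{The proof of the main result}
\label{sec:proof}

It remains to prove the first inequality in (\ref{f:outline}). It holds for any
modulus and any subgroup.

\begin{theorem}\label{t:sixth}
    Let $\G$ be a subgroup of $\Z_N^*$, and let $\gcd(a,N)=1$. Then
    $$
        \Big|\sum_{x\in\G}e(ax/N)\Big|^6\le N\,\E_3(\G)\,.
    $$
\end{theorem}
\begin{proof}
Put $\psi(x)=e(ax/N)$, $\sigma=\sum_{x\in\G}\psi(x)$ and
$$
    K(x,y)=\sum_{x',y'\in\G}\psi\big((x'-x)(y'-y)\big)\,.
$$
Since $\sum_{x\in\G}\psi(xz)=\sigma$ for every $z\in\G$, we have
\begin{equation}\label{f:identity}
    \sum_{x,y\in\G}\psi(-xy)K(x,y)
    =\sum_{x',y'\in\G}\psi(x'y')\sum_{x\in\G}\psi(-xy')\sum_{y\in\G}\psi(-x'y)
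    =|\G|\,\sigma\,\overline{\sigma}^{\,2}\,.
\end{equation}
The sum on the left has $|\G|^2$ terms, so the Cauchy--Schwarz inequality gives
$|\sigma|^6\le\sum_{x,y\in\G}|K(x,y)|^2$. Expanding the square, we obtain
\begin{align*}
    |\sigma|^6
    &\le\sum_{x,x',x''\in\G}\ \sum_{y,y',y''\in\G}
        \psi\big((x'-x)(y'-y)-(x''-x)(y''-y)\big)\\
    &=\sum_{u\in\Z_N^2}\Cf(u)\sum_{v\in\Z_N^2}\Cf(v)\,\psi(u_1v_1-u_2v_2)\,.
\end{align*}
By the Cauchy--Schwarz inequality in $u$, together with (\ref{f:Parseval}) and
(\ref{f:C_E}), the last sum is at most $N\sum_u\Cf(u)^2=N\,\E_3(\G)$.
\end{proof}

\noindent{\it Proof of Theorem \ref{t:main}.}
Take $N=p^2$ and the subgroup $\G$ from (\ref{f:Gamma}). The term $n=p$ of
$S(a)$ equals $1$, and the other terms form the sum over $\G$.
Theorem \ref{t:sixth} and Corollary \ref{c:E_3} give
$$
    |S(a)-1|^6\le p^2\,\E_3(\G)\le2^{12}p^5(2+\log p)\,.
$$
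Taking sixth roots proves Theorem \ref{t:main}, and with it
Theorem \ref{t:59/68}. \hfill$\Box$

\end{document}
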